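\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wlat}{\omega_{\mathrm{lat}}}
\newcommand{\Vlat}{V_{\mathrm{lat}}}
\newcommand{\Vtr}{V_{\mathrm{tr}}}
\newcommand{\wR}{\omega_{\mathrm{R}}}
\newcommand{\Eh}{\dot{E}_{\mathrm{h}}}
\newcommand{\Gh}{\Gamma_{\mathrm{h}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Many-Body Bounds and Passive Cancellation of Phase-Noise Heating\\ in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive upper and lower bounds on the rate at which laser phase noise heats an interacting gas in an optical lattice. They hold for any beam geometry, depth, temperature and interaction strength, and they depend on the state of the gas only through its density profile. For white frequency noise the rate is obtained exactly. For power-law noise in a deep standing wave or triangular lattice, the bounds nearly coincide and fix the correction to the single-atom harmonic formula. We also examine the recent conjecture that this heating scales as the square of the optical delay in every single-wavelength lattice. The square law holds for distinct beams of a common polarization, but fails in general. A beam that crosses the atoms three times, with suitable polarizations, forms a standing wave whose heating rate is of fourth order in the delay.
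\end{abstract}

\maketitle

\section{Introduction}

Experiments with quantum gases in optical lattices~\cite{bloch} require atoms to stay cold while they are held in intense interfering laser beams. The requirement is especially severe in quantum gas microscopes~\cite{gross}, where the depth reaches a thousand recoil energies and the on-site frequency approaches a megahertz. Laser noise at such frequencies can then determine how long an atom stays on its site.

The standard description of this heating is the harmonic theory of Savard, O'Hara and Thomas~\cite{savard,gehm}. It has been extended to anharmonic wells~\cite{jauregui} and to atom transport~\cite{lu}, and intensity noise has been treated within the Bose-Hubbard model~\cite{pichler13}. Phase noise enters through the delays between the lattice beams, as observed with levitated nanoparticles~\cite{kamba}. Nohra \textit{et al.}~\cite{nohra} recently showed that it can be the leading source of heating for $^6$Li. For one atom in a harmonic well of frequency $\wlat$, they found a rate proportional to $\tau^2\wlat^5S_\phi(\wlat)$, where $\tau$ is the delay and $S_\phi$ the phase-noise spectrum. They conjectured that this law applies to every single-wavelength geometry, with a prefactor of order one. Two questions remain: how accurate the formula is for a warm, strongly interacting gas such as theirs, and whether the conjecture is true.

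Here we answer both questions. We remove the harmonic and single-atom approximations by enclosing the many-body golden-rule rate between two explicit functions of the density. We then give a counterexample to the conjecture, which also provides a passive way to suppress the heating. Our tools are sum rules~\cite{bohigas,stringari} and moment bounds of the kind used for polarizabilities and thermodynamic functions~\cite{langhoff,gordon}. A link between lattice phase modulation and many-body response was established in Ref.~\cite{tokuno}, and a lattice protected against intensity noise was proposed in Ref.~\cite{pichler12}. All results below are analytical.

\section{Heating of an interacting gas}
\label{sec:bounds}

\subsection{Retroreflected standing wave}
\label{sec:1d}

We consider $N$ bosons or fermions of mass $M$, with Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\Big[\frac{\bm p_i^2}{2M}+V(\bm r_i)+\Vtr(\bm r_i)\Big]+U .
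\label{eq:H}
\end{equation}
Here $V$ is the lattice potential. The static trap $\Vtr$ has bounded second derivatives and grows quadratically at infinity. The interaction $U$ is any smooth bounded potential that is unchanged when all atoms are translated together. No estimate below depends on its size or range, so finite-range models of the unitary gas are covered uniformly. The gas is in its ground state or in thermal equilibrium, and $\av{\cdot}$ is the average over its one-body density, normalized to one.

We denote by $\dot E$ the energy gained per atom and per unit time, to second order in the noise (Fermi's golden rule). The laser has wavenumber $k$, phase $\phi(t)$ and frequency noise $\nu=\dot\phi$. As in Ref.~\cite{nohra}, spectra are normalized as
\begin{equation}
S_\nu(\omega)=\frac1\pi\int_{-\infty}^{\infty}\overline{\nu(0)\nu(t)}\,\ee^{\ii\omega t}\,dt=\omega^2S_\phi(\omega).
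\end{equation}

The simplest case is $V=\Vlat\sin^2kx$, in a harmonic trap of frequency $\Omega$ along $x$. We write $\Vlat=s\hbar\wR$ with $\wR=\hbar k^2/2M$, so that $\wlat=2\wR\sqrt s$. If the returning beam is delayed by $\tau$, the lattice is displaced by
\begin{equation}
x_0(t)=-\frac{\phi(t)-\phi(t-\tau)}{2k}\simeq-\frac{\tau}{2k}\,\nu(t).
\label{eq:x0}
\end{equation}
Throughout Sec.~\ref{sec:bounds} we work to first order in the delays. For the standing wave, Appendix~\ref{app:translation} bounds the error this introduces. The harmonic theory~\cite{savard} gives $\Eh=\hbar\wlat\Gh$, with
\begin{equation}
\Gh=\frac{\pi\tau^2\wlat^5}{16\,\wR}\,S_\phi(\wlat).
\label{eq:harm}
\end{equation}
This is four times smaller than the one-dimensional rate of Ref.~\cite{nohra}, where the factor $2$ in Eq.~\eqref{eq:x0} is missing. The triangular-lattice rate which that work compares with experiment is not affected.

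To go beyond Eq.~\eqref{eq:harm}, we take a spectrum made of a white floor and an arbitrary mixture of Lorentzians,
\begin{equation}
S_\nu(\omega)=S_\infty+\int_0^\infty\frac{d\sigma(z)}{\omega^2+z},
\label{eq:class}
\end{equation}
with $S_\infty\ge0$, $d\sigma\geq0$ and $S_\nu(0)<\infty$. This class contains every power law $S_\phi\propto\omega^{-\alpha}$ with $2\le\alpha\le4$, cut off below a frequency $\omega_c$ by taking $S_\nu\propto(\omega^2+\omega_c^2)^{1-\alpha/2}$. It also contains all sums of such laws. Other spectra are treated in Sec.~\ref{sec:general}.

The gas enters through two averages,
\begin{equation}
c_1=\av{\cos2kx},\qquad c_2=\av{\cos^22kx},
\end{equation}
and we assume $c_1>0$. Define
\begin{equation}
\omega_-^2=c_1\wlat^2+\Omega^2,\qquad \omega_+^2=\frac{c_2}{c_1}\,\wlat^2,
\end{equation}
and let $R(\omega)=S_\nu(\omega)/S_\nu(\wlat)$. We prove in Appendices~\ref{app:general} and~\ref{app:translation} that
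\begin{subequations}\label{eq:main}
\begin{align}
\frac{\dot E}{\Eh}&\ge c_1^2\,R(\omega_-),\\
\frac{\dot E}{\Eh}&\le\Big(1+\frac{\Omega^2}{c_1\wlat^2}\Big)c_2\,R(\omega_+)+\frac{\Omega^4}{\wlat^4}\,R(0).
\end{align}
\end{subequations}
These inequalities are our first result. Interactions, statistics and temperature appear only through $c_1$ and $c_2$, which are fixed by the first two Bragg amplitudes of the density. The reason is the one behind Kohn's theorem~\cite{kohn}: internal forces do not accelerate the center of mass.

The trap and cutoff corrections are usually small. For $\Omega/\wlat\le10^{-2}$, $\omega_c=10^{-6}\wlat$ and the exponents $\alpha=2.6$ and $2.8$ measured in Ref.~\cite{nohra}, the last term of Eq.~\eqref{eq:main} is below $10^{-3}$. Without these corrections, a power law gives
\begin{equation}
c_1^{\,3-\alpha/2}\le\frac{\dot E}{\Eh}\le c_1^{\,3-\alpha/2}\Big(\frac{c_2}{c_1^2}\Big)^{2-\alpha/2}\le1 .
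\label{eq:power}
\end{equation}
The harmonic formula is therefore an upper limit for such noise. The width of the interval is set by the variance of $\cos2kx$, whereas the departure from $\Eh$ is set by its mean.

For atoms in the lowest vibrational state of deep wells, $c_1\simeq1-s^{-1/2}$ and $c_2/c_1^2\simeq1+2/s$. At $s=1000$ and $\alpha=2.6$, the harmonic formula is then off by about $5\%$, while the two bounds differ by $0.14\%$. As a check, both bounds reduce to $1-(3-\alpha/2)s^{-1/2}$ at this order. The same value follows from inserting the anharmonic single-atom frequency $\wlat-\wR$ into $\Eh\propto\wlat^{6-\alpha}$.

\subsection{White noise and comparison with intensity noise}

For white frequency noise, which describes a laser with a Lorentzian line, the sum rule gives an equality:
\begin{equation}
\dot E=c_2\,\Eh .
\label{eq:white1d}
\end{equation}
If the noise is also Gaussian, this holds in any state and at all times, with the instantaneous value of $c_2$ (Appendix~\ref{app:general}).

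The whole heating curve can then be bounded. When $U$ and $\Vtr$ are non-negative, the energy per atom satisfies $E\ge\av V$. Hence $c_2\ge c_1^2\ge e^2$ as long as $e=1-2E/\Vlat$ is positive. Integrating $\dot e\le-2\Eh e^2/\Vlat$ from an initial value $e_0>0$, and using $c_2\le1$, we obtain
\begin{equation}
\frac{e_0^2\,\Eh t}{1+2e_0\Eh t/\Vlat}\le E(t)-E(0)\le\Eh t .
\end{equation}

The same sum rule applies to white relative intensity noise of spectrum $S_\varepsilon$, which gives $\dot E_\varepsilon=\pi S_\varepsilon\av{|\nabla V|^2}/2M$. The two mechanisms thus compare as
\begin{equation}
\frac{\dot E}{\dot E_\varepsilon}=\frac{\tau^2S_\nu}{S_\varepsilon}\,\frac{c_2}{1-c_2}
\label{eq:ratio}
\end{equation}
at every depth and interaction strength. Phase noise gains in importance as the atoms localize and $c_2$ approaches one.

\subsection{Arbitrary beam geometries}
\label{sec:general}

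Let beam $j$ have wavevector $\bm k_j$, complex amplitude $\bm E_j$ and delay $\tau_j$. For a scalar polarizability, the potential is
\begin{equation}
-\chi\,\Big|\sum_j\bm E_j\,\ee^{\ii\bm k_j\cdot\bm r+\ii\phi(t-\tau_j)}\Big|^2\simeq V(\bm r)+\nu(t)\,w(\bm r),
\label{eq:field}
\end{equation}
where $\chi$ is a real constant and
\begin{equation}
w=\ii\chi\sum_{j,l}(\tau_j-\tau_l)\,\bm E_j\cdot\bm E_l^*\,\ee^{\ii(\bm k_j-\bm k_l)\cdot\bm r}.
\label{eq:w}
\end{equation}
In general, $w$ deforms the lattice as well as moving it. We introduce the curvature matrix $\kappa(\bm r)=\nabla\nabla(V+\Vtr)/M$, together with the means and variances
\begin{align}
\bm f&=\av{\nabla w},&\Delta_w^2&=\av{|\nabla w-\bm f|^2},\nonumber\\
\bar\kappa&=\av{\kappa},&\Delta_\kappa^2&=\av{\mathrm{Tr}\,(\kappa-\bar\kappa)^2}.
\end{align}
The matrix $\bar\kappa$ is positive definite (Appendix~\ref{app:general}). An oscillator with this averaged curvature, driven by the averaged force, would heat at the rate
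\begin{equation}
\dot E_0=\frac{\pi}{2M}\,\bm f\cdot S_\nu\big(\sqrt{\bar\kappa}\big)\,\bm f .
\end{equation}
For every spectrum of the form \eqref{eq:class}, the true rate obeys
\begin{equation}
0\le\dot E-\dot E_0\le\frac{\pi S_\nu(0)}{2M}\Big(\Delta_w+\Delta_\kappa|\bar\kappa^{-1}\bm f|\Big)^2 .
\label{eq:general}
\end{equation}
A sharper upper bound, useful when $S_\nu(0)$ is large, is given in Eq.~\eqref{eq:resolvent}. For white noise,
\begin{equation}
\dot E=\frac{\pi S_\infty}{2M}\av{|\nabla w|^2}.
\label{eq:white}
\end{equation}

Spectra with servo bumps lie outside the class \eqref{eq:class}. Write $S_\nu(\omega)=g(\omega^2)^2$, and suppose only that $0\le g\le g_{\max}$ and that $g$ has Lipschitz constant $\ell$. Then
\begin{equation}
\Big|\dot E^{1/2}-\dot E_0^{1/2}\Big|\le\sqrt{\frac{\pi}{2M}}\,\Big(g_{\max}\Delta_w+\ell\,\Delta_\kappa|\bm f|\Big).
\label{eq:bump}
\end{equation}
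Since $\dot E$ is linear in $S_\nu$, a bump and a power-law background can be bounded separately. These inequalities are tight when the atoms are well localized on equivalent sites. For shallow lattices or inequivalent sites they remain valid but can be far apart.

An important special case occurs when a vector $\bm u$, chosen in the space of lattice directions, solves
\begin{equation}
\bm k_j\cdot\bm u=\tau_j+\mathrm{const}\qquad\text{for all }j .
\label{eq:u}
\end{equation}
The noise then translates the lattice rigidly, and $w=-\bm u\cdot\nabla V$. Equation~\eqref{eq:u} is the phase-stability condition of Ref.~\cite{didomenico}, applied to the delays. It is satisfied by $d$-dimensional lattices made of $d+1$ beams~\cite{grynberg} and by phase-stable folded standing waves~\cite{rauschenbeutel}. For isotropic wells, the harmonic rate becomes
\begin{equation}
\Gh=\frac{\pi k^2|\bm u|^2\wlat^5}{4\,\wR}\,S_\phi(\wlat).
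\label{eq:harmu}
\end{equation}
If the trap is harmonic and isotropic along the lattice directions, Eqs.~\eqref{eq:main}, \eqref{eq:power} and~\eqref{eq:white1d} remain valid with
\begin{equation}
c_1=\frac{\av{\hat{\bm u}\cdot K\hat{\bm u}}}{\wlat^2},\qquad c_2=\frac{\av{|K\hat{\bm u}|^2}}{\wlat^4},
\label{eq:cgeneral}
\end{equation}
where $K=\nabla\nabla V/M$ and $\hat{\bm u}=\bm u/|\bm u|$. The last inequality in Eq.~\eqref{eq:power} uses $c_2\le1$, which holds for the two lattices considered here.

For the triangular lattice of Ref.~\cite{nohra}, Eq.~\eqref{eq:harmu} reproduces the prefactor $\pi/3$ found there. If the density has threefold symmetry, we find (Appendix~\ref{app:triangle})
\begin{equation}
c_1=n_1,\qquad c_2=\frac{1+n_4}{3}+\frac{n_1+n_3}{6},
\label{eq:triangle}
\end{equation}
where $n_j=\av{\cos\bm q\cdot\bm r}$ for a reciprocal vector with $|\bm q|^2=3jk^2$. As an illustration, a Gaussian on-site density has $n_j=n_1^{\,j}$. With $n_1=0.8$ and $\alpha=2.6$, Eq.~\eqref{eq:power} gives $0.684\le\dot E/\Eh\le0.721$, whatever the interaction.

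\section{Suppressing the heating by geometry}
\label{sec:cancel}

We now turn to the conjectured law $\Gamma\sim\tau^2\wlat^5S_\phi/\wR$. We have in mind lattices in which one beam is recycled, so that its passes have different delays.

\subsection{When the square law holds}

For rigidly translated lattices, Eq.~\eqref{eq:u} implies $|\tau_j-\tau_l|\le2k|\bm u|$. If $\tau$ is the largest delay difference, the prefactor of $\tau^2\wlat^5S_\phi/\wR$ in Eq.~\eqref{eq:harmu} is therefore at least $\pi/16$. The retroreflected standing wave attains this value.

More generally, Eq.~\eqref{eq:w} shows that $\nabla w$ vanishes identically if and only if
\begin{equation}
\sum_{\bm k_j-\bm k_l=\bm G}(\tau_j-\tau_l)\,\bm E_j\cdot\bm E_l^*=0\quad\text{for all }\bm G\ne0 .
\label{eq:condition}
\end{equation}
This cannot happen if the wavevectors are distinct, the delays are distinct, and no two polarizations are orthogonal. To see why, choose a direction along which the $\bm k_j$ all have different projections, and let $j$ and $l$ label the largest and the smallest. No other pair of beams produces $\bm G=\bm k_j-\bm k_l$, so that sum consists of one nonzero term.

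The analytic function $\nabla w$ then vanishes only on a set of measure zero, and $\av{|\nabla w|^2}>0$. By Eqs.~\eqref{eq:sumrule} and~\eqref{eq:golden}, the heating rate of order $\tau^2$ is strictly positive for any positive spectrum. In particular, it cannot be removed with two passes, or with any number of distinct beams sharing one polarization.

\subsection{A three-pass standing wave}

Three passes are enough once the polarizations differ. Take equal amplitudes $E_0$ and linear polarizations as follows:
\begin{center}
\begin{tabular}{cccc}
\hline
pass & direction & delay & polarization angle\\
\hline
1 & $+x$ & $0$ & $22.5^\circ$\\
2 & $-x$ & $\tau$ & $67.5^\circ$\\
3 & $+x$ & $2\tau$ & $112.5^\circ$\\
\hline
\end{tabular}
\end{center}

This field can be produced by placing the atoms between two $22.5^\circ$ Faraday rotators. Light polarized at $0^\circ$ enters from the left through a polarizing beam splitter. On the right it crosses a polarizer set at $45^\circ$ and is retroreflected. It returns to the beam splitter polarized at $90^\circ$ and leaves by the side port, where a second mirror sends it back. After the third pass it reaches the polarizer at $135^\circ$ and is rejected. The delays are as listed when the two mirrors are at equal optical distances from the atoms.

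Passes 1 and 3 do not interfere with each other, and each forms a standing wave with pass 2. Let $\theta_j$ be the total phase of pass $j$. Up to a constant, the potential is exactly
\begin{align}
&-\sqrt2\chi E_0^2\big[\cos(2kx+\theta_1-\theta_2)+\cos(2kx+\theta_3-\theta_2)\big]\nonumber\\
&\quad=-2\sqrt2\chi E_0^2\cos\frac{\theta_1-\theta_3}{2}\,\cos\big[2k(x-x_0)\big],
\label{eq:three}
\end{align}
with $x_0=-(\theta_1-2\theta_2+\theta_3)/4k$. The fluctuating part of the position is thus a second difference of the laser phase,
\begin{equation}
x_0(t)=-\frac{\phi(t)-2\phi(t-\tau)+\phi(t-2\tau)}{4k}.
\end{equation}
Physically, the two standing waves are anchored to mirrors on opposite sides of the atoms. A change of laser frequency moves them in opposite directions, and the two shifts cancel as in a spin echo~\cite{hahn}.

We set the static value $\delta$ of $(\theta_1-\theta_3)/2$ to zero. The depth is then stationary with respect to the phases, and it is $\sqrt2$ times that of a retroreflected lattice with the same input power. To first order in $\phi$, only the position fluctuates. Its spectrum is
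\begin{equation}
S_{x_0}(\omega)=k^{-2}\sin^4(\omega\tau/2)\,S_\phi(\omega),
\end{equation}
compared with $k^{-2}\sin^2(\omega\tau/2)S_\phi(\omega)$ for Eq.~\eqref{eq:x0}.

At equal depth, the two lattices have the same Hamiltonian and couple to the noise through the same operator. Every many-body transition of frequency $\omega$ is therefore slower by exactly $\sin^2(\omega\tau/2)$, at any depth, temperature and interaction strength. In the regime of the conjecture, one atom in a harmonic well with $\wlat\tau\ll1$, the rate is
\begin{equation}
\Gh^{(3)}=\frac{\pi\tau^4\wlat^7}{64\,\wR}\,S_\phi(\wlat).
\label{eq:tau4}
\end{equation}
This is our second result. The lattice uses one beam at one wavelength, so the conjecture is false. For $\wlat\tau=10^{-2}$, the upper end of the range quoted in Ref.~\cite{nohra}, the suppression factor is $2.5\times10^{-5}$.

Three passes cannot give a higher order. Let $w_j=\partial V/\partial\theta_j$. Cancelling the next order as well would require $\sum_j\tau_j^m\nabla w_j=0$ for $m=0,1,2$. For distinct delays, this Vandermonde system makes every $w_j$ constant. Then $\nabla V=\sum_j\bm k_jw_j$ is constant, and there is no lattice.

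The cancellation extends to any geometry. Superpose on the lattice an identical copy that does not interfere with it, for instance because of a small frequency offset, and let its passes occur in the reverse order, with delays $T-\tau_j$. By Eq.~\eqref{eq:w}, the copy contributes $-w$, so the term of order $\tau^2$ disappears. For the triangular lattice with six equally spaced passes, the harmonic rate is reduced by the factor $\frac73(\wlat\tau)^2$ (Appendix~\ref{app:triangle}).

\subsection{Tolerances}

The three-pass lattice needs a slow lock of the distance between the mirrors to keep $\delta$ near zero. We compute three residual contributions in Appendix~\ref{app:residual} and quote them relative to a retroreflected lattice of the same depth and delay.

First, losses make the amplitudes $A_1$ and $A_3$ of the two standing waves unequal. The cancellation is restored by choosing their delays so that $A_1\tau_a=A_3\tau_b$. A $2\%$ error in this equality leaves a fraction $10^{-4}$ of the heating.

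Second, a lock error $\delta$ converts frequency noise into depth noise. For white noise it leaves a fraction $\tan^2\!\delta\,(1-c_2)/c_2$. This is about $10^{-4}$ for $\delta=40\,$mrad in the vibrational ground state at $s=1000$.

Third, the depth fluctuates at second order in $\phi$. For the same state, a $10\,$kHz Lorentzian linewidth and $\tau=1.6\,$ns, this leaves about $10^{-6}$.

Within the model, these tolerances allow a reduction by more than three orders of magnitude. Mirror vibrations and intensity noise are not cancelled. We have also neglected vector light shifts, which requires a detuning much larger than the fine structure, as for lithium at $1064\,$nm.

\section{Conclusion}

We have bounded the phase-noise heating of an interacting lattice gas from both sides in terms of its density profile. The bounds explain why a single-atom formula can describe a strongly interacting gas, and they give the correction to that formula once two or three Bragg amplitudes are known. We have also shown that the quadratic dependence on the optical delay is unavoidable for distinct beams of one polarization, but is removed by a three-pass standing wave. This geometry has not been tested experimentally. Comparing its heating rate with that of a retroreflected lattice driven by the same laser would test Eq.~\eqref{eq:tau4} directly.

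\appendix

\section{Proof of the general bounds}
\label{app:general}

Let $|n\rangle$ be the eigenstates of $H$, with energies $E_n$ and populations $p_n$, and let $\hbar\omega_{mn}=E_m-E_n$. For Hermitian operators $A$ and $B$, define
\begin{equation}
(A,B)=\frac{M}{N\hbar^2}\sum_{m,n}(p_n-p_m)(E_m-E_n)\,A_{mn}^*B_{mn}.
\label{eq:inner}
\end{equation}
The weights are non-negative because $p_n$ does not increase with $E_n$. Equation~\eqref{eq:inner} is thus a real scalar product, once operators of zero norm are discarded. If the populations of several spin components are fixed, we work within that sector. We also define the non-negative self-adjoint map
\begin{equation}
(\Lambda A)_{mn}=\omega_{mn}^2A_{mn}.
\end{equation}

We need two identities. Let $A=\sum_ia(\bm r_i)$, with $a$ real and $\nabla a$ bounded. Since $A$ commutes with all potentials, the $f$-sum rule reads
\begin{equation}
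\sum_m(E_m-E_n)|A_{mn}|^2=\frac{\hbar^2}{2M}\langle n|\sum_i|\nabla a(\bm r_i)|^2|n\rangle .
\end{equation}
We multiply by $p_n$, sum over $n$ and symmetrize in $m$ and $n$. The double sum converges absolutely, because $A^2$ is bounded by a linear function of $H$ and $H^2$ has a finite mean. For two such operators, polarization gives
\begin{equation}
(A,B)=\av{\nabla a\cdot\nabla b}.
\label{eq:sumrule}
\end{equation}
Next, let $Y=\sum_i\bm y\cdot\bm r_i$ for a fixed vector $\bm y$. Since $\sum_i\nabla_iU=0$,
\begin{equation}
\Lambda Y=\frac{[H,[H,Y]]}{\hbar^2}=\frac1M\sum_i\bm y\cdot\nabla(V+\Vtr)(\bm r_i).
\label{eq:kohn}
\end{equation}
This is again a one-body operator, with gradient $\kappa\bm y$. Hence $(Y,Y)=|\bm y|^2$ and $(Y,\Lambda Y)=\bm y\cdot\bar\kappa\bm y$. The weights in Eq.~\eqref{eq:inner} vanish wherever $\omega_{mn}=0$, so $\bar\kappa$ is positive definite.

The noise couples to $W=\sum_iw(\bm r_i)$, and the golden-rule rate from $n$ to $m$ is $\pi S_\nu(\omega_{mn})|W_{mn}|^2/\hbar^2$. Summing the energy transfers gives
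\begin{equation}
\dot E=\frac{\pi}{2M}\,\big(W,S_\nu(\sqrt\Lambda)\,W\big).
\label{eq:golden}
\end{equation}
For constant $S_\nu$, Eq.~\eqref{eq:sumrule} yields Eq.~\eqref{eq:white}.

For a Lorentzian component we need $Q_z=(W,(\Lambda+z)^{-1}W)$. Set $D=W-(\Lambda+z)Y$. Expanding $(D,(\Lambda+z)^{-1}D)$ gives the identity
\begin{equation}
Q_z=2\bm f\cdot\bm y-\bm y\cdot(\bar\kappa+z)\bm y+\big(D,(\Lambda+z)^{-1}D\big).
\label{eq:identity}
\end{equation}
The last term lies between $0$ and $(D,D)/z$. By Eqs.~\eqref{eq:sumrule} and~\eqref{eq:kohn},
\begin{equation}
(D,D)=\av{|\nabla w-\kappa\bm y-z\bm y|^2}.
\end{equation}
Expanding this square in $z$, we obtain, for every $\bm y$,
\begin{subequations}\label{eq:resolvent}
\begin{align}
Q_z&\ge2\bm f\cdot\bm y-\bm y\cdot(\bar\kappa+z)\bm y,\\
Q_z&\le\bm y\cdot\bar\kappa\bm y+\frac1z\av{|\nabla w-\kappa\bm y|^2}.
\end{align}
\end{subequations}
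The vector $\bm y$ can be optimized separately in each line and for each $z$. The heating rate then follows from
\begin{equation}
\frac{2M}{\pi}\dot E=S_\infty\av{|\nabla w|^2}+\int Q_z\,d\sigma(z).
\label{eq:sum}
\end{equation}

To prove Eq.~\eqref{eq:general}, take $\bm y=(\bar\kappa+z)^{-1}\bm f$ in Eq.~\eqref{eq:identity}. The first two terms add up to $\bm f\cdot(\bar\kappa+z)^{-1}\bm f$. The gradient associated with $D$ is $(\nabla w-\bm f)-(\kappa-\bar\kappa)\bm y$. Since $|\bm y|\le|\bar\kappa^{-1}\bm f|$, the triangle inequality gives
\begin{equation}
\|D\|\le\Delta_w+\Delta_\kappa|\bar\kappa^{-1}\bm f| .
\end{equation}
The white term in Eq.~\eqref{eq:sum} equals $S_\infty(|\bm f|^2+\Delta_w^2)$. Integrating over $\sigma$ and using $S_\nu(0)=S_\infty+\int d\sigma/z$ completes the proof.

To prove Eq.~\eqref{eq:bump}, choose axes $\bm e_\mu$ that diagonalize $\bar\kappa$, with eigenvalues $\kappa_\mu$. The operators $X_\mu=\sum_i\bm e_\mu\cdot\bm r_i$ are orthonormal, and $W=\sum_\mu f_\mu X_\mu+W'$ with $\|W'\|=\Delta_w$. The Lipschitz condition gives
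\begin{align}
\|[g(\Lambda)-g(\kappa_\mu)]X_\mu\|&\le\ell\,\|(\Lambda-\kappa_\mu)X_\mu\|\nonumber\\
&=\ell\,\av{|(\kappa-\bar\kappa)\bm e_\mu|^2}^{1/2}.
\end{align}
The triangle and Cauchy-Schwarz inequalities then yield
\begin{equation}
\Big\|g(\Lambda)W-\sum_\mu f_\mu g(\kappa_\mu)X_\mu\Big\|\le g_{\max}\Delta_w+\ell\Delta_\kappa|\bm f| .
\end{equation}
The two vectors on the left have squared norms $2M\dot E/\pi$ and $2M\dot E_0/\pi$, which proves Eq.~\eqref{eq:bump}.

Finally, for Gaussian white noise the average over the noise can be performed exactly, as in Ref.~\cite{pichler13}:
\begin{equation}
\dot\rho=-\frac{\ii}{\hbar}[H,\rho]-\frac{\pi S_\infty}{2\hbar^2}[W,[W,\rho]].
\end{equation}
Since $[W,[W,H]]=-(\hbar^2/M)\sum_i|\nabla w(\bm r_i)|^2$, Eq.~\eqref{eq:white} holds at all times and in any state.

\section{Rigidly translated lattices}
\label{app:translation}

Let $w=-\bm u\cdot\nabla V$, so that $\nabla w=-MK\bm u$. Along the lattice directions, $\kappa=K+\Omega^2$. We abbreviate $a=c_1\wlat^2>0$ and $b=c_2\wlat^4\ge a^2$, with $c_1$ and $c_2$ from Eq.~\eqref{eq:cgeneral}. We also set $q_z=Q_z/(M|\bm u|)^2$ and insert $\bm y=-\lambda M\bm u$ into Eq.~\eqref{eq:resolvent}.

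The lower bound is $q_z\ge2\lambda a-\lambda^2(a+\Omega^2+z)$. Maximizing over $\lambda$ gives
\begin{equation}
q_z\ge\frac{a^2}{a+\Omega^2+z}.
\label{eq:low}
\end{equation}
The upper bound is
\begin{align}
q_z\le{}&\lambda^2(a+\Omega^2)\nonumber\\
&+\frac{(1-\lambda)^2b-2\lambda(1-\lambda)a\Omega^2+\lambda^2\Omega^4}{z}.
\end{align}
We choose $\lambda=b/(b+az)$, which lies between $0$ and $1$. The terms without $\Omega$ add up to $\lambda a=b/(b/a+z)$. The cross term is negative, and $\lambda^2\le\lambda\le1$. Therefore
\begin{equation}
q_z\le\Big(1+\frac{\Omega^2}{a}\Big)\frac{b}{b/a+z}+\frac{\Omega^4}{z}.
\label{eq:up}
\end{equation}
The white term in Eq.~\eqref{eq:sum} is $S_\infty M^2|\bm u|^2b$. Integrating Eqs.~\eqref{eq:low} and~\eqref{eq:up} over $\sigma$ and dividing by $\Eh=\pi M|\bm u|^2\wlat^4S_\nu(\wlat)/2$ gives Eq.~\eqref{eq:main}. For the standing wave, $|\bm u|=\tau/2k$ and $K=\wlat^2\cos2kx$.

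Power laws belong to the class \eqref{eq:class} because, for $0<\gamma<1$,
\begin{equation}
\frac{1}{(\omega^2+\omega_c^2)^{\gamma}}=\frac{\sin\pi\gamma}{\pi}\int_0^\infty\frac{z^{-\gamma}\,dz}{\omega^2+\omega_c^2+z}.
\end{equation}
The end points $\gamma=0$ and $\gamma=1$ are white noise and a single Lorentzian.

For the standing wave we can also keep the full delay in Eq.~\eqref{eq:x0}. This multiplies $S_\nu$ by $h^2$, where $h=|\sin(\omega\tau/2)/(\omega\tau/2)|\le1$, so the upper bound is unchanged. For the lower bound, let $\mu$ be the spectral probability measure of $\Lambda$ for $X=\sum_ix_i$, and let $\xi=\omega^2-\Omega^2$. By Eq.~\eqref{eq:kohn}, $\int\xi\,d\mu=a$, $\int\xi^2d\mu=b$, and
\begin{equation}
\frac{2\dot E}{\pi M|\bm u|^2}=\int\xi^2h^2S_\nu\,d\mu\ge\frac{\big(\int|\xi|h\,d\mu\big)^2}{\int S_\nu^{-1}d\mu}.
\end{equation}
Regarded as a function of $\omega^2$, the spectrum \eqref{eq:class} satisfies $S_\nu S_\nu''\ge2S_\nu'^2$ by the Cauchy-Schwarz inequality. Thus $1/S_\nu$ is concave, and the denominator is at most $1/S_\nu(\omega_-)$. In the numerator we use $|\xi|h\ge\xi-\tau^2\omega^4/24$ and $\int\omega^4d\mu\le(\wlat^2+\Omega^2)^2$. The lower bound in Eq.~\eqref{eq:main} therefore holds with its prefactor $c_1^2$ replaced by
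\begin{equation}
\Big[c_1-\frac{\tau^2(\wlat^2+\Omega^2)^2}{24\,\wlat^2}\Big]^2,
\end{equation}
provided the bracket is positive. For $\wlat\tau\le10^{-2}$ and $\Omega\ll\wlat$, the shift of $c_1$ is below $10^{-5}$.

\section{The triangular lattice}
\label{app:triangle}

For three wavevectors at $120^\circ$, we have $\sum_j\bm k_j=0$ and $\sum_j\bm k_j\otimes\bm k_j=3k^2/2$ in the lattice plane. The solution of Eq.~\eqref{eq:u} is $\bm u=(2/3k^2)\sum_j\tau_j\bm k_j$, so that
\begin{equation}
k^2|\bm u|^2=\frac49\Big(\sum_j\tau_j^2-\sum_{j<l}\tau_j\tau_l\Big).
\label{eq:quad}
\end{equation}
The delays $(0,\tau,2\tau)$ give $k^2|\bm u|^2=4\tau^2/3$, and Eq.~\eqref{eq:harmu} has the prefactor $\pi/3$.

Equal beams polarized normal to the plane create the potential $V=-V_1\sum_{l=1}^3\cos\bm G_l\cdot\bm r$, with $\sum_l\bm G_l=0$ and $|\bm G_l|^2=3k^2$. Its curvature is
\begin{equation}
K=\frac23\wlat^2\sum_l\hat{\bm G}_l\otimes\hat{\bm G}_l\,\cos\bm G_l\cdot\bm r .
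\end{equation}
If the density is invariant under $120^\circ$ rotations about a site, $\av K$ and $\av{K^2}$ are multiples of the identity in the plane. Hence $c_1=n_1$ and $c_2=\av{\mathrm{Tr}K^2}/2\wlat^4$. For $l\ne l'$, we have $(\hat{\bm G}_l\cdot\hat{\bm G}_{l'})^2=1/4$, $|\bm G_l+\bm G_{l'}|^2=3k^2$ and $|\bm G_l-\bm G_{l'}|^2=9k^2$. The three diagonal and six off-diagonal terms then give
\begin{equation}
c_2=\frac29\Big[3\,\frac{1+n_4}{2}+\frac64\,\frac{n_1+n_3}{2}\Big],
\end{equation}
which is Eq.~\eqref{eq:triangle}.

Now add a reversed copy in register with the lattice, with $T=5\tau$. To first order in $\phi$, the total potential responds to the averaged phases
\begin{align}
&\tfrac12\big[\phi(t-\tau_j)+\phi(t-T+\tau_j)\big]\nonumber\\
&\qquad\simeq\phi(t-T/2)+\tfrac12(\tau_j-T/2)^2\,\ddot\phi(t-T/2).
\end{align}
Up to a common constant, the coefficients of $\ddot\phi$ are $(3,1,0)\tau^2$. They replace $(0,1,2)\tau$ in Eq.~\eqref{eq:quad}, whose bracket changes from $3\tau^2$ to $7\tau^4$. The extra time derivative contributes a factor $\wlat^2$, so the harmonic rate is multiplied by $\frac73(\wlat\tau)^2$.

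\section{Residual heating in the three-pass lattice}
\label{app:residual}

Let $\tau_a$ be the delay between passes 1 and 2, and $\tau_b$ that between passes 2 and 3. With unequal amplitudes and a lock error $\delta$,
\begin{align}
V&=-A_1\cos(2kx+\delta)-A_3\cos(2kx-\delta),\nonumber\\
w&=A_1\tau_a\sin(2kx+\delta)-A_3\tau_b\sin(2kx-\delta).
\end{align}

For $\delta=0$, the function $w$ equals $\eta$ times that of a retroreflected lattice with the same depth and delay $\tau$, where
\begin{equation}
\eta=\frac{A_1\tau_a-A_3\tau_b}{(A_1+A_3)\,\tau}.
\end{equation}
The heating of order $\tau^2$ is therefore multiplied by $\eta^2$, for any spectrum and any state. A $2\%$ mismatch corresponds to $\eta\simeq10^{-2}$.

For $A_1=A_3$ and $\tau_a=\tau_b=\tau$, we find $w=-\tau\tan\delta\;V$. This is equivalent to intensity noise with $S_\varepsilon=\tau^2\tan^2\!\delta\,S_\nu$. Equation~\eqref{eq:ratio} then gives the fraction $\tan^2\!\delta\,(1-c_2)/c_2$. In the vibrational ground state, $1-c_2\simeq2/\sqrt s$.

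For $\delta=0$, Eq.~\eqref{eq:three} contains the relative depth modulation $\varepsilon\simeq-\Psi^2/8$, with $\Psi=\phi(t)-\phi(t-2\tau)$. Consider Gaussian white frequency noise of full linewidth $\Delta f$, and set $v=\pi S_\nu\tau=2\pi\Delta f\,\tau\ll1$. The covariance of $\Psi$ is $2v(1-|t|/2\tau)$ for $|t|<2\tau$, and zero otherwise. By Wick's theorem, that of $\varepsilon$ is $(v^2/8)(1-|t|/2\tau)^2$. At frequencies well below $1/\tau$, this gives
\begin{equation}
S_\varepsilon=\frac{v^2\tau}{6\pi}=\frac v6\,\tau^2S_\nu .
\end{equation}
To leading order in $v$, Eq.~\eqref{eq:ratio} yields the fraction $v(1-c_2)/6c_2$. The parameters in the text correspond to $v\simeq10^{-4}$.

\begin{thebibliography}{99}
\bibitem{bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
\bibitem{gross} C. Gross and W. S. Bakr, Nat. Phys. \textbf{17}, 1316 (2021).
\bibitem{savard} T. A. Savard, K. M. O'Hara, and J. E. Thomas, Phys. Rev. A \textbf{56}, R1095 (1997).
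\bibitem{gehm} M. E. Gehm, K. M. O'Hara, T. A. Savard, and J. E. Thomas, Phys. Rev. A \textbf{58}, 3914 (1998).
\bibitem{jauregui} R. J\'auregui, N. Poli, G. Roati, and G. Modugno, Phys. Rev. A \textbf{64}, 033403 (2001).
\bibitem{lu} X.-J. Lu, A. Ruschhaupt, S. Mart\'inez-Garaot, and J. G. Muga, arXiv:2002.03951 (2020).
\bibitem{pichler13} H. Pichler, J. Schachenmayer, A. J. Daley, and P. Zoller, Phys. Rev. A \textbf{87}, 033606 (2013).
\bibitem{kamba} M. Kamba, H. Kiuchi, T. Yotsuya, and K. Aikawa, Phys. Rev. A \textbf{103}, L051701 (2021).
\bibitem{nohra} J. P. Nohra, C. Daix, J. Verstraten, M. Dixmerias, T. de Jongh, B. Peaudecerf, F. Gerbier, and T. Yefsah, \textit{Phase-Noise-Induced Heating in Optical Lattices}, arXiv:2608.07442 (2026).
\bibitem{bohigas} O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. \textbf{51}, 267 (1979).
\bibitem{stringari} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
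\bibitem{langhoff} P. W. Langhoff and M. Karplus, Phys. Rev. Lett. \textbf{19}, 1461 (1967).
\bibitem{gordon} R. G. Gordon, J. Math. Phys. \textbf{9}, 655 (1968).
\bibitem{tokuno} A. Tokuno and T. Giamarchi, Phys. Rev. Lett. \textbf{106}, 205301 (2011).
\bibitem{pichler12} H. Pichler, J. Schachenmayer, J. Simon, P. Zoller, and A. J. Daley, Phys. Rev. A \textbf{86}, 051605(R) (2012).
\bibitem{kohn} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961).
\bibitem{didomenico} G. Di Domenico, N. Castagna, M. D. Plimmer, P. Thomann, A. V. Taichenachev, and V. I. Yudin, arXiv:physics/0412072 (2004).
\bibitem{grynberg} G. Grynberg, B. Lounis, P. Verkerk, J.-Y. Courtois, and C. Salomon, Phys. Rev. Lett. \textbf{70}, 2249 (1993).
\bibitem{rauschenbeutel} A. Rauschenbeutel, H. Schadwinkel, V. Gomer, and D. Meschede, Opt. Commun. \textbf{148}, 45 (1998).
\bibitem{hahn} E. L. Hahn, Phys. Rev. \textbf{80}, 580 (1950).
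\end{thebibliography}

\end{document}
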